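\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title[The variance of first passage percolation on linear groups]{The variance of first passage percolation on Cayley graphs of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 20F65, 20G15, 43A07}
\keywords{First passage percolation, sublinear variance, linear groups, inner amenability}

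\begin{abstract}
We determine the finitely generated, completely reducible subgroups of $\GL_q(\C)$ for which first passage percolation with two-valued lengths has sublinear variance on every Cayley graph. Virtually cyclic groups aside, they are those having a finite index subgroup with infinite center. For these groups the variance is $O(n/\log n)$, and each of the others has a Cayley graph with linear variance. This disproves a conjecture of Benjamini and Tessera on direct products. It also shows that the order of the variance depends on the generating set, and that it can be linear when no asymptotic cone has a cut point. The lower bound holds for every non-inner-amenable group with a linear image that is not virtually solvable, and for every non-degenerate length distribution that has finite variance and is bounded away from zero. It rests on the construction of rays which cannot be bypassed at small cost. Such rays exist even in $\SL_3(\Z)$.
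\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Give independent random lengths to the edges of a graph. The variance of the resulting distance between two vertices $n$ steps apart is $O(n)$ \cite{Kes}, and a basic problem is to decide when this is the true order. It is not on $\Z^d$ for $d\geq 2$, where Benjamini, Kalai and Schramm \cite{BKS} proved the bound $O(n/\log n)$. Their theorem was extended to general distributions in \cite{BR,DHS}, and a power saving has been obtained for rotationally invariant continuum models \cite{BSS,AB}. In hyperbolic groups, on the other hand, the variance is linear, by a theorem of Basu and Mj \cite{BM}.

Benjamini and Tessera \cite{BT} asked what separates the two behaviors among Cayley graphs. They proved the bound $O(n/\log n)$ for groups having a finite index subgroup whose center grows at least like $n^{\delta}$, with $\delta>1$. They suggested that the reason for sublinearity should be geometric, namely the absence of cut points in asymptotic cones, and they conjectured that the same bound holds on every Cayley graph of a direct product of two infinite groups \cite[\S 7.2]{BT}. We show that the conjecture is false. Moreover, in a large class of linear groups, an infinite center is the only thing that forces sublinearity on all Cayley graphs.

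Let us fix the notation. If $S$ is a finite symmetric generating set of a group $G$, the Cayley graph $(G,S)$ has edges $\{g,gs\}$ with $s\in S\setminus\{1\}$. Its graph metric is written $d$ or $d_S$, and $|g|=d(1,g)$. The edges receive independent lengths $\omega(e)$ with law $\nu$, and $d_\omega(x,y)$ is the least total length of a path from $x$ to $y$. A path achieving it is an $\omega$-geodesic.

\medskip
\noindent{\bf Assumptions on the lengths.} Lower bounds will be proved under the first of the following conditions. Upper bounds will be proved under the second, which is the special case considered for this problem in \cite{BKS,BT}.
\begin{itemize}
\item {\bf (A1)} The law $\nu$ is not a Dirac mass, it has a finite second moment, and the minimum $a$ of its support is positive.
\item {\bf (A2)} We have $\nu(\{a\})=\nu(\{b\})=1/2$, where $0<a<b$.
\end{itemize}

We say that a graph has \emph{linear variance along} a sequence of vertices $(w_n)$ if, for some $c>0$ and all large $n$,
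$$cn\leq d(w_0,w_n)\leq n\qquad\text{and}\qquad \var(d_\omega(w_0,w_n))\geq cn .$$
The opposite behavior is the existence of a constant $C$ such that
\begin{equation}\label{eq:BKS}
\var(d_\omega(x,y))\leq C\,\frac{d(x,y)}{\log(2+d(x,y))}\qquad\text{for all }x,y.
\end{equation}

\subsection{Linear groups and inner amenability}
A group $G$ is \emph{inner amenable} if $G\setminus\{1\}$ carries a finitely additive probability measure, defined on all subsets, which is invariant under conjugation \cite{Ef}. Non-abelian free groups are not inner amenable. More generally, one has the following.

\begin{thm}[Tucker-Drob {\cite[Theorem 13, (i) and (xiii)]{TD}}]\label{thm:TD}
A countable linear group without non-trivial amenable normal subgroups is not inner amenable.
\end{thm}

Let $V$ be a finite-dimensional vector space over a local field $\kk$. An element of $\PGL(V)$ is \emph{proximal} if a lift of it preserves a splitting $V=\xi\oplus H$, where $\xi$ is a line on which the eigenvalue is larger in absolute value than the spectral radius on $H$. A subgroup is \emph{strongly irreducible} if all its finite index subgroups act irreducibly. We shall use the following refinement of the main step in the Tits alternative \cite{Ti}.

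\begin{thm}[Breuillard and Gelander {\cite[Theorem 4.3]{BG}}]\label{thm:BG}
Let $G$ be a finitely generated group having a linear representation, over any field, whose image is not virtually solvable. Then there are a vector space $V$ over a local field, with $2\leq \dim V<\infty$, a homomorphism $\rho:G\to\PGL(V)$ with strongly irreducible image, and $g\in G$ such that $\rho(g)$ and $\rho(g)^{-1}$ are both proximal.
\end{thm}

\subsection{The product of two free groups}
We begin with the simplest instance of our results.

\begin{thm}\label{thm:free}
Let $G=F_2\times F_2$, and let $\nu$ satisfy $(A2)$. The standard Cayley graph of $G$ satisfies \eqref{eq:BKS}, whereas another Cayley graph of $G$ has linear variance along some sequence.
\end{thm}

In particular, sublinear variance is not invariant under quasi-isometries, nor even under a change of generators.

The following picture is not used in the proofs, but it explains why one should expect this. Add the diagonal elements $(s,s)$ to the standard generators, and let $w$ be a long random word in $F_2$. The product of the two segments from $1$ to $w$ is a square grid. On its diagonal, a path can advance both coordinates at every step. Off the diagonal it can do so only when the two letters to be read happen to agree. So the square contains a fast line, to which geodesics may stick.

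\subsection{A dichotomy for linear groups}
Here is our main result.

\begin{thm}[Dichotomy]\label{thm:main}
Let $G$ be a finitely generated subgroup of $\GL_q(\C)$ which acts completely reducibly on $\C^q$ and is not virtually cyclic. Let $\nu$ satisfy $(A2)$.
\begin{enumerate}
\item If some finite index subgroup of $G$ has infinite center, then every Cayley graph of $G$ satisfies \eqref{eq:BKS}.
\item Otherwise, some Cayley graph of $G$ has linear variance along some sequence.
\end{enumerate}
\end{thm}

The second case includes $\SL_q(\Z)$ for $q\geq 3$, whose asymptotic cones have no cut points \cite{DMS}. It comes from a more general statement.

\begin{thm}[Linear variance]\label{thm:lower}
Let $G$ be a finitely generated group and $F$ a finite normal subgroup. Suppose that $G/F$ is not inner amenable and has a linear representation whose image is not virtually solvable. Then for every $\nu$ satisfying $(A1)$, some Cayley graph of $G$ has linear variance along some sequence.
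\end{thm}

A product $G_1\times G_2$ of non-inner-amenable groups is not inner amenable. Indeed, an invariant measure would charge one of the sets $\{g_1\neq 1\}$, $\{g_2\neq 1\}$, and its restriction could be projected to that factor. So the conjecture of \cite{BT} fails for $F_2\times H$ whenever $H$ is infinite, finitely generated and not inner amenable, whether or not $H$ is linear.

The proof of Theorem \ref{thm:lower} has a probabilistic part and a group-theoretic part, which are linked by the following notion. Let $h=(h_1,\dots,h_k)$ be a family of elements of $S$. To a sequence $\iota=(\iota_t)_{t\in\Z}$ in $\{1,\dots,k\}$ we associate the path
$$w_0=1,\qquad w_t=w_{t-1}h_{\iota_t}\quad(t\in\Z).$$
For $i<j$, a \emph{$\delta$-detour} from $w_i$ to $w_j$ is a path in $(G,S)$ between these vertices which has at most $(1+\delta)(j-i)$ edges and no interior vertex in $\{w_i,\dots,w_j\}$.

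\begin{defn}
The pair $(S,h)$ is \emph{rigid} if there are $\delta,c,C>0$ such that:
\begin{itemize}
\item[(R1)] $d_S(w_i,w_j)\geq c|j-i|$ for every $\iota$ and all $i,j$;
\item[(R2)] if the $\iota_t$ are independent and uniform, then for every $L\geq1$ the probability that there is a $\delta$-detour from $w_0$ to $w_L$ is at most $Ce^{-cL}$.
\end{itemize}
\end{defn}

\begin{thm}[Rigid rays]\label{thm:rigid}
A finitely generated group which is not inner amenable, and which has a linear representation whose image is not virtually solvable, admits a rigid pair.
\end{thm}

In \S\ref{sec:fpp} we show that rigidity plays the part taken by the Morse property in \cite{BT2,BM}: it forces $\omega$-geodesics to pass near a positive proportion of the $w_t$. The point of Theorem \ref{thm:rigid} is that it applies to groups with no Morse geodesics at all. Its proof occupies \S\ref{sec:criterion} and \S\ref{sec:construction}. We use the action on projective space to show that a detour must spell almost the same word as $w$. Its displacement from $w$ then evolves mostly by conjugation, and the failure of inner amenability makes a return to the identity exponentially unlikely.

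\subsection{Upper bounds}
The first case of Theorem \ref{thm:main} needs more than \cite{BT}, because the center may be an undistorted copy of $\Z$.

\begin{thm}[Sublinear variance]\label{thm:upper}
Let $\nu$ satisfy $(A2)$. Then \eqref{eq:BKS} holds:
\begin{enumerate}
\item on every Cayley graph of a finitely generated group which is not virtually cyclic and contains an element of infinite order with finite conjugacy class;
\item on the Cartesian product of two regular trees of degrees at least $3$.
\end{enumerate}
\end{thm}

By (1), the conjecture of \cite{BT} is true when one factor has a central element of infinite order, as in $H\times\Z$. Part (2) covers the product of two $3$-regular trees, for which a sublinear estimate was asked for in \cite[\S7.2]{BT}.

\section{Rigid rays have linear variance}\label{sec:fpp}

In this section $\nu$ satisfies $(A1)$, $F$ is a finite normal subgroup of $G$, and $(S,h)$ is a rigid pair in $G/F$ with constants $\delta,c,C$. We lift the $h_i$ to $G$, so that the $w_t$ are elements of $G$; the cosets $w_tF$ are distinct by (R1). Put
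$$\varrho(x,y)=d_S(xF,yF),\qquad S_N=\{x\in G\setminus\{1\}:\ \varrho(1,x)\leq N\}.$$
For $N\geq1$, the set $S_N$ is a finite symmetric generating set of $G$. We consider first passage percolation on $(G,S_N)$, and take the $\iota_t$ uniform, independent of each other and of $\omega$.

\begin{prop}\label{prop:fpp}
For every large $N$ and almost every $\iota$, the graph $(G,S_N)$ has linear variance along $(w_n)$.
\end{prop}

The reason for passing to $S_N$ is that one can then travel along $w$ at almost the largest conceivable speed. Let $W_j$ be the largest length of an edge at $w_j$.

\begin{lem}\label{lem:cheap}
If $N$ is large enough, then almost surely
$$\limsup_{|j|\to\infty}\frac{d_\omega(w_0,w_j)+W_j}{|j|}<\Big(1+\frac\delta2\Big)\frac aN .$$
\end{lem}

\begin{proof}
Let $m_r$ be the expected minimum of $r$ independent samples of $\nu$. Since $m_r\to a$, we may fix $r$ with $m_r<(1+\delta/2)a$. Let $N>r$. Start at $w_0$, and from each vertex $w_i$ reached follow the shortest of the $r$ edges $\{w_i,w_{i'}\}$ with $i+N-r<i'\leq i+N$. Given $\iota$, the lengths of the successive steps are independent and identically distributed, with mean $m_r$.

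For $j>N$, after at most $j/(N-r)+1$ steps we are at some $w_i$ with $j-N\leq i<j$. One more edge, of length at most $W_j$, leads to $w_j$. The $W_j$ are identically distributed and integrable, so $W_j/|j|\to0$ almost surely. By the law of large numbers the upper limit as $j\to+\infty$ is at most $m_r/(N-r)$, which is less than $(1+\delta/2)a/N$ for large $N$. Negative $j$ are treated in the same way.
\end{proof}

Fix such an $N$. For $t\in\Z$ and $D\geq1$, let $A_t$ be the event that for all $i<t-D$ and $j>t+D$:
\begin{itemize}
\item there is no $\delta$-detour from $w_iF$ to $w_jF$ in $(G/F,S)$;
\item $W_i+d_\omega(w_i,w_j)+W_j\leq(1+\delta/2)\,a(j-i)/N$.
\end{itemize}
Its probability does not depend on $t$. It tends to $1$ as $D\to\infty$, by (R2), the convergence of $\sum_L Le^{-cL}$, Lemma \ref{lem:cheap} and the triangle inequality at $w_t$. Fix $D\geq N/(\delta a)$ such that $P(A_0)>0$. Let $E_t$ be the set of edges having an endpoint $x$ with $\varrho(x,w_t)\leq D+N$.

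\begin{lem}\label{lem:avoid}
Let $0<t<n$. On $A_t$, every path from $w_0$ to $w_n$ with no edge in $E_t$ has $\omega$-length at least $d_\omega(w_0,w_n)+1$.
\end{lem}

\begin{proof}
Let $\gamma$ be such a path. Project it to $G/F$ and replace each edge by a path of at most $N$ edges of $(G/F,S)$. The resulting path stays at distance more than $D$ from $w_tF$. Among its visits to $\{w_0F,\dots,w_nF\}$ there are therefore two consecutive ones, at $w_iF$ and $w_jF$, with $i<t-D$ and $j>t+D$. The segment between them is not a $\delta$-detour, so it has more than $(1+\delta)(j-i)$ edges.

Let $\gamma'$ be the smallest subpath of $\gamma$ which covers this segment. It has more than $(1+\delta)(j-i)/N$ edges, each of length at least $a$. Its endpoints are equal or adjacent, in $(G,S_N)$, to $w_i$ and $w_j$ respectively. So it can be replaced by a path of length at most $W_i+d_\omega(w_i,w_j)+W_j$. This saves at least $\delta a(j-i)/(2N)\geq\delta aD/N\geq1$.
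\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fpp}]
We use the usual lower bound by first order projections, as in \cite{NP}. Fix $\iota$, and put $T=d_\omega(w_0,w_n)$ and $p_t=P(A_t\mid\iota)$. Choose $\alpha<\alpha'\leq\alpha+1$ such that $p=\min\{\nu([a,\alpha]),\nu([\alpha',\infty))\}$ is positive.

Let $0<t<n$. We can couple three configurations $\omega^-\leq\omega\leq\omega^+$, equal outside $E_t$, such that $\omega^-$ has the law of $\omega$ conditioned on all lengths in $E_t$ being at most $\alpha$, and $\omega^+$ that of $\omega$ conditioned on all of them being at least $\alpha'$. If an $\omega^+$-geodesic from $w_0$ to $w_n$ meets $E_t$, then $T(\omega^-)\leq T(\omega^+)-(\alpha'-\alpha)$. If it does not, and $A_t$ holds, then $T(\omega^+)\geq T(\omega)+1\geq T(\omega^-)+1$ by Lemma \ref{lem:avoid}. Hence
$$\E\, T(\omega^+)-\E\, T(\omega^-)\geq(\alpha'-\alpha)p_t .$$
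The two terms on the left are the averages of $Y_t=\E[T\mid\omega|_{E_t}]$ over two disjoint events of probability at least $p^{|E_t|}$. Since $|E_t|=|E_0|$, we get
$$\var(Y_t)\geq c_1p_t^2,\qquad c_1=\tfrac12p^{|E_0|}(\alpha'-\alpha)^2 .$$

By (R1) there is an integer $l$ such that the sets $E_t$, $t\in l\Z$, are disjoint. The corresponding $Y_t$ are independent, and $Y_t-\E T$ is an orthogonal projection of $T-\E T$. Bessel's inequality gives
$$\var(T)\geq c_1\sum_{t\in l\Z,\ 0<t<n}p_t^2 .$$
Now $p_t$ is obtained by applying $p_0$ to the $t$-th shift of $\iota$. By the ergodic theorem, the last sum is asymptotic to $(n/l)\,\E[p_0^2]$ for almost every $\iota$, and $\E[p_0^2]\geq P(A_0)^2>0$. Finally $cn/N\leq d_{S_N}(w_0,w_n)\leq n$.
\end{proof}

\section{A criterion for rigidity}\label{sec:criterion}

Let $\pi$ be the representation of $G$ on $\ell^2(G\setminus\{1\})$ given by $\pi(g)f(u)=f(g^{-1}ug)$. We write $x^+=x$ and $x^-=x^{-1}$, and $\sigma$ always denotes a sign.

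Let $(S,h)$ satisfy (R1). Suppose that $G$ acts on a set $Z$, in which we are given a point $z_0$ and subsets $Z_i^\sigma$ for $1\leq i\leq k$ and $\sigma=\pm$. One should think of $Z_i^\sigma$ as the set of directions towards which $h_i^\sigma$ is an efficient first step. Consider the following conditions, which involve parameters $\theta\in(0,1)$, $m\geq1$ and $\eta>0$.

\begin{itemize}
\item[(C1)] $\big\|\frac1k\sum_i\pi(h_i)\big\|\leq\theta$.
\item[(C2)] For each $u\in G$ there is a set $I(u)$ of at most $m$ indices with two properties. First, if $Z_i^+\cap uZ_{i'}^\sigma\neq\emptyset$, then $i\in I(u)$, or $i'\in I(u)$, or $(i',\sigma)=(i,+)$. Second, $I(u)$ contains every $i$ such that $uz_0\in Z_i^+$ or $u^{-1}z_0\in Z_i^+\cup Z_i^-$.
\item[(C3)] $w_Lz_0\in Z^+_{\iota_1}$ for every $\iota$ and every $L\geq1$.
\item[(C4)] There is $\delta>0$ such that whenever $w_L=s_1\cdots s_{L'}$ with $s_j\in S$ and $L'\leq(1+\delta)L$, all but at most $\eta L$ of the positions $j$ are good. Here $j$ is \emph{good} if it admits a \emph{label} $(i,\sigma)$, meaning that $s_j=h_i^\sigma$ and $s_j\cdots s_{L'}z_0\in Z_i^\sigma$.
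\end{itemize}

\begin{prop}\label{prop:criterion}
Given $\theta$ and $m$, there is $k_0$ with the following property. For all $k\geq k_0$ and $M\geq1$ there is $\eta=\eta(\theta,k,M)>0$ such that every pair $(S,h)$ with $k$ letters and $|S|\leq M$ which satisfies {\rm(R1)} and {\rm(C1)--(C4)} is rigid.
\end{prop}

\begin{proof}
Choose $k_0$ so that $3m^{3/4}k_0^{-1/4}\leq(1-\sqrt\theta)/4$. Put $\zeta=(1-\sqrt\theta)/(4M)$ and $\mu=(1+\sqrt\theta)/2$, and choose $\eta$ so that
\begin{equation}\label{eq:eta}
(\sqrt k/\zeta)^\eta\mu<1 .
\end{equation}
We may assume that $\delta\leq\eta$ in (C4). The idea is to encode a word admitting a detour as a closed walk on $G$, made of the following labelled and weighted moves.
\begin{center}
\begin{tabular}{clll}
type & move & allowed for & weight\\[2pt]
0 & $u\mapsto h_i^{-1}uh_i$ & $1\leq i\leq k$ & $k^{-1}$\\
1 & $u\mapsto h_i^{-1}u$ & $i\in I(u)$ & $k^{-1/2}$\\
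2 & $u\mapsto uh_i^\sigma$ & $i\in I(u)$, $\sigma=\pm$ & $k^{-1/2}$\\
3 & $u\mapsto us$ & $s\in S$ & $\zeta$
\end{tabular}
\end{center}
The weight of a sequence of moves is the product of their weights.

\medskip
\noindent\emph{Step 1: the encoding.}
Let $L\geq2$. Suppose that $(\iota_1,\dots,\iota_L)$ admits a $\delta$-detour from $w_0$ to $w_L$. Choose one, let $s_1,\dots,s_{L'}$ be its steps, and choose a label for each good position. We move a pair of counters $(t,j)$ from $(0,0)$ to $(L,L')$ and record
$$u=w_t^{-1}s_1\cdots s_j .$$
At each stage we apply the first of the following rules that is applicable.
\begin{itemize}
\item If $j<L'$ and $j+1$ is not good, increase $j$ by one. This is a move of type 3.
\item If $t<L$ and $\iota_{t+1}\in I(u)$, increase $t$ by one. This is a move of type 1.
\item If $j<L'$ and $j+1$ has label $(i,\sigma)$ with $i\in I(u)$, increase $j$ by one. This is a move of type 2.
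\item If $t<L$, $j<L'$ and $j+1$ has label $(\iota_{t+1},+)$, increase both counters by one. This is a move of type 0.
\end{itemize}

Let us check that some rule applies as long as $(t,j)\neq(L,L')$. We may assume that the first does not. Suppose that $t<L$ and $j<L'$, and let $(i,\sigma)$ be the label of $j+1$. The point
$$h_{\iota_{t+1}}\cdots h_{\iota_L}z_0=u\,s_{j+1}\cdots s_{L'}z_0$$
lies in $Z^+_{\iota_{t+1}}\cap uZ_i^\sigma$ by (C3), so the first part of (C2) says that one of the last three rules applies. If $j=L'$, then $uz_0\in Z^+_{\iota_{t+1}}$. If $t=L$, then $u^{-1}z_0\in Z_i^\sigma$. In these two cases the second part of (C2) allows a move of type 1 or 2 respectively.

The walk starts and ends at $u=1$, and it avoids $1$ in between. For $0<j<L'$ this is the definition of a detour, and for $j\in\{0,L'\}$ it follows from (R1). The moves of types 0 and 1 list $\iota_1,\dots,\iota_L$ in order, so distinct words have distinct encodings.

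If $n_r$ is the number of moves of type $r$, then $n_0+n_1=L$ and $n_0+n_2+n_3=L'$. So $n_2-n_1\leq\eta L$, while $n_3\leq\eta L$ by (C4). The encoding therefore has weight
$$k^{-L}k^{(n_1-n_2)/2}\zeta^{n_3}\geq k^{-L}(\sqrt k/\zeta)^{-\eta L}.$$
Let $\mathcal W_n$ be the total weight of the sequences of $n$ allowed moves which lead from $1$ to $1$ and avoid $1$ in between. We have shown that
\begin{equation}\label{eq:encode}
P(\text{there is a $\delta$-detour from $w_0$ to $w_L$})\leq(\sqrt k/\zeta)^{\eta L}\sum_{n\geq L}\mathcal W_n .
\end{equation}

\medskip
\noindent\emph{Step 2: a norm estimate.}
For $u,u'\neq1$, let $Q_r(u,u')$ be the total weight of the allowed moves of type $r$ from $u$ to $u'$. We let $Q_r$ act on $\ell^{4/3}(G\setminus\{1\})$ by $Q_rf(u')=\sum_uf(u)Q_r(u,u')$.

The operator $Q_0=\frac1k\sum_i\pi(h_i)^*$ has norm at most $1$ on $\ell^1$ and at most $\theta$ on $\ell^2$. By the Riesz--Thorin theorem its norm on $\ell^{4/3}$ is at most $\sqrt\theta$.

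For the other types we interpolate between $\ell^1$ and $\ell^\infty$. If the total weight leaving each point is at most $A$ and the total weight entering each point is at most $B$, then the norm on $\ell^{4/3}$ is at most $A^{3/4}B^{1/4}$. At most $m$ moves of type 1 leave a given point and at most $k$ enter it. For type 2 these numbers are $2m$ and $2k$, and for type 3 they are both $M$. Thus $Q=Q_0+Q_1+Q_2+Q_3$ satisfies
$$\|Q\|\leq\sqrt\theta+3m^{3/4}k^{-1/4}+\zeta M\leq\mu .$$
Separating the first and last moves, we can write $\mathcal W_n=\langle Q^{n-2}f,f'\rangle$ for two fixed, finitely supported functions $f,f'$. Hence $\mathcal W_n=O(\mu^n)$, and (R2) follows from \eqref{eq:encode} and \eqref{eq:eta}.
\end{proof}

\section{Construction of rigid rays: proof of Theorem \ref{thm:rigid}}\label{sec:construction}

Let $G$ be as in Theorem \ref{thm:rigid}. Take $V$, $\rho$ and $g$ from Theorem \ref{thm:BG}, and let $q=\dim V$. The set $Z$ will be the projective space $\PP(V)$. We fix a metric inducing its topology, and write $B(\xi,\eps)$ for closed balls.

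Let $\mathbf H$ be the identity component of the Zariski closure of $\rho(G)$, and let $G_0=\rho^{-1}(\mathbf H)$. This finite index subgroup acts irreducibly on $V$, and its image is Zariski dense in the irreducible variety $\mathbf H$. Replacing $g$ by a power, we assume that $g\in G_0$. Let $V=\xi_\sigma\oplus H_\sigma$ be the splitting associated with $g^\sigma$.

Our letters will have the form $h_i=g^Rx_ig^R$, as in the ping-pong constructions of \cite{Ti,BG}. Condition (C2) will hold if the $x_i$ are in general position. Condition (C1) requires a spectral gap which is uniform in $k$, and we get it by imposing relations among the $x_i$. The two demands can be reconciled because each relation involves four of the $x_i$, while general position is tested on pairs.

\subsection{The spectral gap}
The group $G_0$ preserves no finitely additive probability measure on $G\setminus\{1\}$, since averaging one over $G/G_0$ would make $G$ inner amenable. Almost invariant unit vectors $f_n$ for $\pi|_{G_0}$ would give such a measure, as a limit point of $|f_n|^2$. So there are a finite set $K\subset G_0$ and $\kappa>0$ such that
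$$\max_{s\in K}\|\pi(s)f-f\|\geq\kappa\qquad\text{for every unit vector }f .$$

A \emph{quadruple of type $s$} is an element $(y_1,y_2,y_3,y_4)$ of $G_0^4$ such that
$$y_1^{-1}y_2\,y_3^{-1}y_4=s .$$
Any three entries can be prescribed freely, and they determine the fourth. Let $\ell\geq1$ and $k=4\ell|K|$. Divide $\{1,\dots,k\}$ into \emph{blocks} of four indices, and assign $\ell$ blocks to each $s\in K$. We call $(x_1,\dots,x_k)$ \emph{admissible} if on each block it forms a quadruple of the assigned type.

\begin{lem}\label{lem:gap}
Every admissible family satisfies $\|\frac1k\sum_i\pi(x_i)\|\leq\theta$, where $\theta=1-\kappa^2/(64|K|)$ does not depend on $\ell$.
\end{lem}

\begin{proof}
Given a unit vector $f$, choose $s\in K$ with $\|\pi(s)f-f\|\geq\kappa$. For a quadruple of type $s$ we have
$$\kappa\leq\|\pi(y_1)f-\pi(y_2)f\|+\|\pi(y_3)f-\pi(y_4)f\| .$$
One of these two pairs of unit vectors is at distance at least $\kappa/2$, so its sum has norm at most $\sqrt{4-\kappa^2/4}\leq2-\kappa^2/16$. This happens in $\ell$ blocks, whence $\|\sum_i\pi(x_i)f\|\leq k-\ell\kappa^2/16$.
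\end{proof}

\subsection{General position}
A \emph{test} is a triple $(i,i',\sigma)$ with $(i',\sigma)\neq(i,+)$. Its \emph{support} is the union of the blocks containing $i$ and $i'$. We say that $u\in\End(V)$ \emph{passes} the test if it maps the line $x_{i'}^\sigma\xi_\sigma$ into the line $x_i\xi_+$. This is a linear condition on $u$.

\begin{lem}\label{lem:fail}
Given a test and a non-zero $u\in\End(V)$, the quadruples on the support of the test can be chosen so that $u$ does not pass it.
\end{lem}

\begin{proof}
If $i\neq i'$, then $x_i$ and $x_{i'}$ can be prescribed freely in $G_0$. By irreducibility we can choose $x_{i'}$ so that $u(x_{i'}^\sigma\xi_\sigma)\neq0$, and then $x_i$ so that $x_i\xi_+$ is a different line.

If $i=i'$, then $\sigma=-$. Suppose that $u(x^{-1}\xi_-)\subset x\xi_+$ for all $x\in G_0$. Take $x=yg^ny'$, where $y,y'\in G_0$ satisfy $y^{-1}\xi_-\not\subset H_-$ and $y'\xi_+\not\subset H_+$. As $n\to\infty$ we have $x^{-1}\xi_-\to y'^{-1}\xi_-$ and $x\xi_+\to y\xi_+$, so
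$$u(y'^{-1}\xi_-)\subset y\xi_+ .$$
The conditions imposed on $(y,y')$ are Zariski open and hold at $(1,1)$. Since $\mathbf H^2$ is irreducible, the inclusion holds for all $y,y'\in G_0$. This contradicts the first paragraph.
\end{proof}

\begin{lem}\label{lem:generic}
For every $\ell$ there are an admissible family and $\eps>0$ such that:
\begin{enumerate}
\item for each sign $\sigma$, the balls $B(x_i^\sigma\xi_\sigma,\eps)$ are pairwise disjoint, and for $\sigma=+$ they do not meet $\PP(H_+)$;
\item for each $v\in\PGL(V)$ and each sign $\sigma$, there is a set of at most $8q^2$ indices which contains $i$ or $i'$ whenever $(i,i',\sigma)$ is a test with
\begin{equation}\label{eq:approx}
B(x_i\xi_+,\eps)\cap v\,B(x_{i'}^\sigma\xi_\sigma,\eps)\neq\emptyset .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Admissible families are parametrized by $G_0^{3k/4}$, whose image is Zariski dense in the irreducible variety $\mathbf H^{3k/4}$. So finitely many non-empty Zariski open conditions can be satisfied simultaneously.

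Consider $q^2$ tests with pairwise disjoint supports. The condition that only $u=0$ passes all of them says that a linear system has full rank, so it is Zariski open. To see that it is non-empty, treat the tests one at a time. As long as the space of endomorphisms passing the earlier tests is non-zero, Lemma \ref{lem:fail} lets us choose the quadruples on the next support so that its dimension drops. After $q^2$ steps it is zero. The conditions $x_i\xi_+\not\subset H_+$, and $x_i^\sigma\xi_\sigma\neq x_{i'}^\sigma\xi_\sigma$ for $i\neq i'$, are also open and non-empty. Fix a family satisfying all these conditions.

For small $\eps$ we obtain (1). Full rank persists when the lines defining the system are slightly perturbed. So for small $\eps$, no $v\in\PGL(V)$ satisfies \eqref{eq:approx} for $q^2$ tests with pairwise disjoint supports. Given $v$ and $\sigma$, take a maximal collection of tests satisfying \eqref{eq:approx} and having pairwise disjoint supports. The union of these supports has at most $8q^2$ elements. By maximality it contains a block from the support of every test satisfying \eqref{eq:approx}, which proves (2).
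\end{proof}

\subsection{The generating set}
Fix a norm on $V$. For $x\in G$ and $z=[v]\in\PP(V)$, let
$$\beta(x,z)=\log\frac{\|\tilde xv\|}{\|v\|}-\frac1q\log|\det\tilde x| ,$$
where $\tilde x\in\GL(V)$ is any lift of $\rho(x)$. Then $\beta(xy,z)=\beta(x,yz)+\beta(y,z)$. The numbers $\tau_\sigma=\beta(g^\sigma,\xi_\sigma)$ are positive by proximality. Exchanging $g$ and $g^{-1}$ at the outset if necessary, we assume that $\tau:=\tau_+\geq\tau_-$.

Choose a lift of $\rho(g^\sigma)$ that is the identity on $\xi_\sigma$. Its powers converge to the projection on $\xi_\sigma$ along $H_\sigma$. This has three consequences.
\begin{itemize}
\item[(P1)] The quantity $\beta(g^{\sigma R},z)-R\tau$ is bounded above, uniformly in $R\geq0$ and $z$.
\item[(P2)] On a compact set disjoint from $\PP(H_+)$, the quantity $\beta(g^R,z)-R\tau$ is bounded below uniformly in $R\geq 0$ and $z$, and $g^Rz\to\xi_+$ uniformly.
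\item[(P3)] Given $\Lambda,\eps'>0$, for all large $R$ the inequality $\beta(g^{\sigma R},z)\geq R\tau-\Lambda$ implies that $g^{\sigma R}z\in B(\xi_\sigma,\eps')$.
\end{itemize}
For (P3), note that the hypothesis gives $\beta(g^{\sigma R},z)\geq R\tau_\sigma-\Lambda$. So the image of a vector $v$ spanning $z$ under the $R$-th power of our lift has norm at least $e^{-\Lambda}\|v\|$, while its component in $H_\sigma$ is $o(\|v\|)$.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We choose the parameters in the following order. Let $\theta$ be as in Lemma \ref{lem:gap}, and let $m=16q^2+3$. Take $\ell$ so that $k=4\ell|K|$ is at least the number $k_0$ of Proposition \ref{prop:criterion}. Take $(x_i)$ and $\eps$ from Lemma \ref{lem:generic}. Fix a finite symmetric generating set $S_0$ of $G$, put $M=|S_0|+2k$, and let $\eta=\eta(\theta,k,M)$.

Choose $\eps'>0$ so that $x_i^\sigma B(\xi_\sigma,\eps')\subset B(x_i^\sigma\xi_\sigma,\eps)$ for all $i$ and $\sigma$, and so that $U=B(\xi_+,\eps')$ avoids $\PP(H_+)$. The compact set $U'=U\cup\bigcup_iB(x_i\xi_+,\eps)$ avoids $\PP(H_+)$ as well. Let $C_1>0$ be a constant such that
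\begin{gather*}
|\beta(x,z)|\leq C_1\quad\text{for }x\in S_0\cup\{x_1^{\pm},\dots,x_k^{\pm}\}\text{ and all }z,\\
\beta(g^{\pm R},z)\leq R\tau+C_1\quad\text{for all }z,\qquad\beta(g^R,z)\geq R\tau-C_1\quad\text{for }z\in U',
\end{gather*}
for every $R\geq0$. Put $\Lambda=7C_1/\eta$. Finally, take $R$ so large that $g^RU'\subset U$, that (P3) holds for $\Lambda$ and $\eps'$, and that $R\tau\geq\Lambda+5C_1$. Define
$$h_i=g^Rx_ig^R,\qquad S=S_0\cup\{h_1^{\pm},\dots,h_k^\pm\},\qquad Z_i^\sigma=g^{\sigma R}B(x_i^\sigma\xi_\sigma,\eps),\qquad z_0=\xi_+ .$$
We check the hypotheses of Proposition \ref{prop:criterion}.

Condition (C1) follows from Lemma \ref{lem:gap}, since $\pi(g^R)$ is unitary. For (C2), apply Lemma \ref{lem:generic}(2) to $v=\rho(g^{-R}ug^{\sigma R})$ for both signs. This gives at most $16q^2$ indices. By Lemma \ref{lem:generic}(1), the second part of (C2) requires at most three more.

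We have $h_iU\subset Z_i^+\subset U$, which gives (C3). Moreover
$$\beta(s,z)\leq2R\tau+3C_1\quad(s\in S,\ z\in Z),\qquad\beta(h_i,z)\geq2R\tau-3C_1\quad(z\in U).$$
The second inequality yields $\beta(w_L,z_0)\geq(2R\tau-3C_1)L$. Together with the first, this gives $|w_L|\geq L/2$, hence (R1).

It remains to prove (C4). Let $\delta=C_1/(2R\tau+3C_1)$, and let $w_L=s_1\cdots s_{L'}$ with $L'\leq(1+\delta)L$. Put $z'_j=s_{j+1}\cdots s_{L'}z_0$. The deficits $2R\tau+3C_1-\beta(s_j,z'_j)$ are non-negative. By the cocycle identity their sum is at most
$$(1+\delta)(2R\tau+3C_1)L-(2R\tau-3C_1)L=7C_1L .$$
So at most $\eta L$ of them exceed $\Lambda$. Suppose that the $j$-th deficit is at most $\Lambda$. Then $\beta(s_j,z'_j)>C_1$, so $s_j\notin S_0$, and $s_j=h_i^\sigma=g^{\sigma R}x_i^\sigma g^{\sigma R}$ for some $(i,\sigma)$. The two left factors contribute at most $R\tau+2C_1$ to the cocycle, so $\beta(g^{\sigma R},z'_j)\geq R\tau-\Lambda$. By (P3), $g^{\sigma R}z'_j\in B(\xi_\sigma,\eps')$. Therefore $s_jz'_j\in Z_i^\sigma$, which means that $j$ is good.
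\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply Theorem \ref{thm:rigid} to $G/F$, and then Proposition \ref{prop:fpp}.
\end{proof}

\section{Upper bounds: proof of Theorem \ref{thm:upper}}\label{sec:upper}

We now assume $(A2)$, and rescale so that $b-a=1$. Constants $C$ may depend on the graph and on $\nu$, and may change from line to line. We combine the averaging idea of \cite{BKS} with a comparison between the influences and their translates, of the kind used on $\Z^d$ by Dembin, Elboim and Peled \cite{DEP}. The new ingredient is Lemma \ref{lem:line}, which lets us average over a single cyclic group.

Let $\Delta_e(x,y)\in[0,1]$ be the increase of $d_\omega(x,y)$ when $\omega(e)$ is reset to $b$, and let $J_e(x,y)=\E\Delta_e(x,y)$. If $\Delta_e(x,y)>0$, then $e$ lies on every $\omega$-geodesic from $x$ to $y$. Such a geodesic has at most $(b/a)d(x,y)$ edges, so
\begin{equation}\label{eq:l1}
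\sum_eJ_e(x,y)\leq(b/a)\,d(x,y).
\end{equation}
Let $\chi_e$ be $1$ if $\omega(e)=b$ and $-1$ otherwise. Then $J_e(x,y)=\E[d_\omega(x,y)\chi_e]$, and the $\chi_e$ are orthonormal. For a graph automorphism $\varphi$, apply Bessel's inequality to $d_\omega(x,y)-d_\omega(\varphi^{-1}x,\varphi^{-1}y)$. This gives
\begin{equation}\label{eq:bessel}
\Big(\sum_e\big|J_e(x,y)-J_{\varphi e}(x,y)\big|^2\Big)^{1/2}\leq b\big(d(x,\varphi x)+d(y,\varphi y)\big).
\end{equation}

\begin{lem}\label{lem:average}
Suppose that there are $C$ and $0<c\leq1/3$ with the following property. For all $x,y$ at distance $n\geq2$, there is a finite family $\Phi$ of automorphisms, each moving $x$ and $y$ by at most $Cn^{1/3}$, such that for every edge $e$,
$$\bar J_e:=\frac1{|\Phi|}\sum_{\varphi\in\Phi}J_{\varphi e}(x,y)\leq Cn^{-c}.$$
Then \eqref{eq:BKS} holds.
\end{lem}

\begin{proof}
Write $T=d_\omega(x,y)$ and $J_e=J_e(x,y)$. By \eqref{eq:bessel}, $\|J-\bar J\|_2\leq Cn^{1/3}$. By \eqref{eq:l1}, $\|\bar J\|_2^2\leq Cn^{1-c}$. Hence $\|J\|_2^2\leq Cn^{1-c}$.

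The variable $T$ depends on finitely many edges. Let $D_eT$ be the difference between its values for $\omega(e)=b$ and for $\omega(e)=a$. Talagrand's inequality \cite[Theorem 1.5]{Ta} states that
$$\var(T)\leq C\sum_e\frac{\|D_eT\|_2^2}{1+\log(\|D_eT\|_2/\|D_eT\|_1)} .$$
Here $\|D_eT\|_2^2\leq\|D_eT\|_1=2J_e\leq1$. For each $e$, either $\|D_eT\|_2^2\leq(2J_e)^{3/2}$, or the ratio in the logarithm is at least $(2J_e)^{-1/4}$. In both cases the term of $e$ is at most $CJ_e/(1+\log(1/J_e))$. The edges with $J_e\leq n^{-c/2}$ thus contribute at most $Cn/\log n$, by \eqref{eq:l1}. The others contribute at most $Cn^{c/2}\|J\|_2^2\leq Cn^{1-c/2}$.
\end{proof}

\begin{lem}\label{lem:line}
Let $G$ be finitely generated and not virtually cyclic, and let $z\in G$ have infinite order and finite conjugacy class. In a given Cayley graph of $G$, for all vertices $x,y$, every edge $e$ and every $m\geq1$,
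$$\sum_{0\leq j<m}J_{z^je}(x,y)\leq Cm^{11/12}.$$
\end{lem}

\begin{proof}
After a translation, which replaces $z$ by one of its finitely many conjugates, we may assume that $1$ is an endpoint of $e$. The edges $e_j=z^je$ are distinct.

Suppose first that $x$ and $y$ belong to $\{z^j:0\leq j<m\}$. The centralizer $G'$ of $z$ has finite index, so $G'/\langle z\rangle$ is infinite and finitely generated. Hence for each $r$ there are $g_1,\dots,g_r\in G'$, in distinct cosets of $\langle z\rangle$, with $|g_l|\leq Cr$. They commute with $x$ and $y$, so they move these vertices by at most $Cr$. By \eqref{eq:bessel} and the Cauchy--Schwarz inequality,
$$\sum_{j<m}J_{e_j}(x,y)\leq\sum_{j<m}J_{g_le_j}(x,y)+Cr\sqrt m .$$
An edge occurs at most twice among the $g_le_j$, and $d(x,y)\leq Cm$. Averaging over $l$, using \eqref{eq:l1} and taking $r=\lceil m^{1/4}\rceil$, we obtain
\begin{equation}\label{eq:online}
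\sum_{j<m}J_{e_j}(x,y)\leq Cm/r+Cr\sqrt m\leq Cm^{3/4}.
\end{equation}

Now let $x,y$ be arbitrary, and put $Y=\sum_{j<m}\Delta_{e_j}(x,y)$. We estimate the third moment of $Y$. Fix an $\omega$-geodesic from $x$ to $y$. Three distinct edges $e_i,e_j,e_l$ at which $\Delta(x,y)$ is positive all lie on it, say in this order. The geodesic then passes through $z^i$, $e_j$ and $z^l$ in this order, and it does not use $e_j$ before $z^i$ or after $z^l$. By the triangle inequality in the configuration where $e_j$ is reset to $b$,
$$\Delta_{e_j}(z^i,z^l)\geq\Delta_{e_j}(x,y)\geq\Delta_{e_i}(x,y)\,\Delta_{e_j}(x,y)\,\Delta_{e_l}(x,y).$$
The terms of $Y^3$ with a repeated index contribute at most $3m^2$, so
$$Y^3\leq3m^2+6\sum_{i,l<m}\ \sum_{j<m}\Delta_{e_j}(z^i,z^l).$$
By \eqref{eq:online}, $(\E Y)^3\leq\E[Y^3]\leq Cm^{11/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $n=d(x,y)\geq2$ and $m=\lceil n^{1/3}\rceil$.

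(1) Let $z$ be the given element and $\Phi=\{z^j:0\leq j<m\}$. For every vertex $v$ we have $d(v,z^jv)=|(v^{-1}zv)^j|\leq Cj$, as $z$ has finitely many conjugates. By Lemma \ref{lem:line}, Lemma \ref{lem:average} applies with $c=1/36$.

(2) In each of the two trees, choose a bi-infinite line through the projections of $x$ and $y$, and an automorphism translating it by one. Call these $\varphi_1$ and $\varphi_2$, and let $\Phi=\{(\varphi_1^i,\varphi_2^j):0\leq i,j<m\}$. These maps move $x$ and $y$ by at most $2m$.

Let $v$ be an endpoint of an edge $e$, and let $D_1,D_2$ be the distances from its coordinates to the two lines, say with $D_1\leq D_2$. The set $\Phi v$ has $m^2$ points and diameter at most $4D_2+2m$. So the part of an $\omega$-geodesic between its first and last visits to $\Phi v$ has at most $(b/a)(4D_2+2m)$ edges. If $D_2\leq m$, the geodesic visits at most $Cm$ points of $\Phi v$. If $D_2>m$, each change of the exponent $j$ takes at least $2D_2$ steps. At most $1+3b/a$ values of $j$ then occur, and again at most $Cm$ points are visited. Thus $\bar J_e\leq C/m$, and Lemma \ref{lem:average} applies.
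\end{proof}

\section{The dichotomy: proofs of Theorems \ref{thm:main} and \ref{thm:free}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a finite index subgroup of $G$ has infinite center. By Selberg's lemma $G$ is virtually torsion-free, so this center contains an element of infinite order. Its conjugacy class in $G$ is finite, and Theorem \ref{thm:upper}(1) applies.

Suppose now that every finite index subgroup has finite center. Let $\mathbf G$ be the Zariski closure of $G$. Its identity component $\mathbf G^\circ$ is reductive, by complete reducibility. Let $F$ be the largest amenable normal subgroup of $G$. By the Tits alternative \cite{Ti}, $F$ is virtually solvable. The identity component of its Zariski closure is then a connected solvable normal subgroup of $\mathbf G^\circ$, so it is central in $\mathbf G^\circ$. Hence a finite index subgroup of $F$ is central in $G\cap\mathbf G^\circ$, and $F$ is finite.

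The group $G/F$ embeds in the linear algebraic group $\mathbf G/F$. It is infinite and has no non-trivial amenable normal subgroup. So it is not virtually solvable, and by Theorem \ref{thm:TD} it is not inner amenable. Theorem \ref{thm:lower} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The standard Cayley graph is the product of two $4$-regular trees, so Theorem \ref{thm:upper}(2) gives the first assertion. The group $F_2\times F_2$ is linear, not virtually solvable and not inner amenable, so Theorem \ref{thm:lower} gives the second.
\end{proof}

\section{Remarks and questions}

\subsection{Other groups}
Theorem \ref{thm:main} does not cover all linear groups. For instance, our results say nothing about solvable groups whose finite index subgroups have finite center, since (C1) fails for every non-trivial amenable group. Does the dichotomy hold without complete reducibility?

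In Theorem \ref{thm:lower}, the linear representation serves only to verify (R1) and (C2)--(C4), and Proposition \ref{prop:criterion} makes no reference to it. It is natural to ask whether every infinite, finitely generated, non-inner-amenable group has a Cayley graph with linear variance.

\subsection{Other distributions}
The rigid pair does not depend on $\nu$, but the integer $N$ in Proposition \ref{prop:fpp} does. We do not know whether a single Cayley graph of $F_2\times F_2$ has linear variance for all laws satisfying $(A1)$. We also leave open the case of laws whose support contains $0$, such as the exponential law.

\subsection{Other directions}
The sequences along which we prove linear variance are adapted to the generating set. Do the same Cayley graphs have sublinear variance between $1$ and a uniformly chosen point of a large sphere? This would be a form in which the geometric prediction of \cite{BT} could still hold.

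\begin{thebibliography}{99}
\footnotesize

\bibitem{AB} S. Armstrong, A. Bou-Rabee. Fluctuation bounds for rotationally invariant first-passage percolation. arXiv:2610.42124.

\bibitem{BM} R. Basu, M. Mj. First passage percolation on hyperbolic groups. Adv. Math. 408 (2022), 108599.

\bibitem{BSS} R. Basu, V. Sidoravicius, A. Sly. Rotationally invariant first passage percolation: breaking the $n/\log n$ variance barrier. arXiv:2604.01214.

\bibitem{BR} M. Bena\"im, R. Rossignol. Exponential concentration for first passage percolation through modified Poincar\'e inequalities. Ann. Inst. H. Poincar\'e Probab. Statist. 44 (2008).

\bibitem{BKS} I. Benjamini, G. Kalai, O. Schramm. First passage percolation has sublinear distance variance. Ann. Probab. 31 (2003), 1970--1978.

\bibitem{BT} I. Benjamini, R. Tessera. First passage percolation on nilpotent Cayley graphs. arXiv:1410.3292.

\bibitem{BT2} I. Benjamini, R. Tessera. First passage percolation on a hyperbolic graph admits bi-infinite geodesics. Electron. Commun. Probab. 22 (2017).

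\bibitem{BG} E. Breuillard, T. Gelander. A topological Tits alternative. Ann. of Math. 166 (2007), 427--474.

\bibitem{DHS} M. Damron, J. Hanson, P. Sosoe. Sublinear variance in first-passage percolation for general distributions. Probab. Theory Related Fields 163 (2015).

\bibitem{DEP} B. Dembin, D. Elboim, R. Peled. On the influence of edges in first-passage percolation on $\Z^d$. arXiv:2307.01162.

\bibitem{DMS} C. Dru\c{t}u, S. Mozes, M. Sapir. Divergence in lattices in semisimple Lie groups and graphs of groups. Trans. Amer. Math. Soc. 362 (2010).

\bibitem{Ef} E. G. Effros. Property $\Gamma$ and inner amenability. Proc. Amer. Math. Soc. 47 (1975), 483--486.

\bibitem{Kes} H. Kesten. On the speed of convergence in first-passage percolation. Ann. Appl. Probab. 3 (1993), 296--338.

\bibitem{NP} C. M. Newman, M. S. T. Piza. Divergence of shape fluctuations in two dimensions. Ann. Probab. 23 (1995), 977--1005.

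\bibitem{Ta} M. Talagrand. On Russo's approximate zero-one law. Ann. Probab. 22 (1994), 1576--1587.

\bibitem{Ti} J. Tits. Free subgroups in linear groups. J. Algebra 20 (1972), 250--270.

\bibitem{TD} R. D. Tucker-Drob. Invariant means and the structure of inner amenable groups. Duke Math. J. 169 (2020). Numbering as in arXiv:1407.7474.

\end{thebibliography}

\end{document}
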